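\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\pg}[3]{\langle #1;\,#2;\,#3\rangle}

\begin{document}
\title{Coloring graphs with no induced six-vertex path or paraglider}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The paraglider is the complement of $P_2\cup P_3$. Huang and Karthick proved that $\chi\le\lceil\frac32\omega\rceil$ for ($P_5$,\,paraglider)-free graphs. We show that the ratio $\frac32$ survives when only $P_6$ is forbidden: every ($P_6$,\,paraglider)-free graph $G$ with sufficiently large clique number satisfies $\chi(G)\le\lfloor\frac32\omega(G)\rfloor$. Equality occurs for every clique number, even among $P_5$-free graphs, and this also determines the optimal $\chi$-binding function of the class of Huang and Karthick. Forbidding two further fixed graphs lowers the bound to $(\frac54+o(1))\omega$. Finally, $P_6$ is the only graph properly containing $P_5$ for which the ratio $\frac32$ holds.
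\end{abstract}

\section{Introduction}
We consider finite simple graphs. As usual, $P_\ell$, $C_\ell$ and $K_\ell$ are the path, cycle and complete graph on $\ell$ vertices, and $K_{s,t}$ and $K_{r,s,t}$ are complete multipartite graphs. The \emph{paraglider} is obtained from $K_{2,3}$ by adding one edge inside the larger side. A graph \emph{contains} $H$ if it has an induced copy of $H$, and is \emph{$H$-free} otherwise. We write $\chi$, $\omega$ and $\alpha$ for the chromatic, clique and stability numbers. A function $f$ is a \emph{$\chi$-binding function} for a class if $\chi\le f(\omega)$ throughout the class.

Gy\'arf\'as \cite{Gy} gave an exponential $\chi$-binding function for $P_\ell$-free graphs. A polynomial one has recently been found for $\ell=5$ \cite{Ng}, and a quasi-polynomial one for $\ell=6$ \cite{HZZ}. For $\ell\ge5$, a linear bound requires a second forbidden graph. Huang and Karthick \cite{HK} proved that ($P_5$,\,paraglider)-free graphs satisfy $\chi\le\lceil\frac32\omega\rceil$, and that $\chi>\frac32\omega$ is possible only for $\omega=5$. Their infinite family of examples has $\chi=\lceil\frac32\omega\rceil-1$. For ($P_5$,\,4-wheel)-free graphs, Wu \cite{Wu} has just shown that the known bound $\lfloor\frac32\omega\rfloor$ is optimal.

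Several other subclasses of ($P_6$,\,paraglider)-free graphs have been studied separately. Karthick and Maffray \cite{KM} proved $\chi\le\lceil\frac54\omega\rceil$ for $(P_6,C_4)$-free graphs. Cameron, Huang and Merkel \cite{CHM} proved $\chi\le\omega+3$ for ($P_6$,\,diamond)-free graphs. Char and Karthick \cite{CK} treated ($P_2\cup P_3$,\,paraglider)-free graphs; we comment on their bound in Section~4. For the whole class, the best bound we know of is $\chi<128\omega$. It follows from Theorem~2.1 of Nguyen and Oum \cite{NO} with $k=6$, $s=2$ and $q=\omega$.

Our main result (Theorem~\ref{thm:main}) is that there is a constant $\omega_0$ such that
\[
\chi(G)\le\lfloor\tfrac32\omega(G)\rfloor\quad\text{for every ($P_6$,\,paraglider)-free $G$ with $\omega(G)\ge\omega_0$.}
\]
In particular, $\chi\le\frac32\omega+O(1)$ on the whole class. We give $P_5$-free examples with $\chi=\lfloor\frac32\omega\rfloor$ for every $\omega$, and we show that $P_6$ cannot be replaced by a larger graph. Some threshold is needed, since the complement of the Clebsch graph has $\omega=5$ and $\chi=8$. Our $\omega_0$ comes from Ramsey arguments and we do not estimate it, so the optimal bound for $P_6$ and small $\omega$ remains open.

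As in \cite{HK}, we reduce by clique cutsets, comparable vertices and good stable sets. Graphs containing one of two special graphs are analyzed exactly. For all other graphs we prove $\chi\le(\frac54+o(1))\omega$, by reducing to $O(\omega)$ vertices, splitting these at random into nearly $C_4$-free sets, and applying \cite{KM}.

\section{Notations and Preliminaries}
Let $\cG$ be the class of ($P_6$,\,paraglider)-free graphs. We identify a vertex set $X$ with the subgraph it induces. We write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. Two disjoint sets are \emph{complete} (\emph{anticomplete}) if all (no) edges between them are present. A vertex outside $X$ is \emph{mixed} on $X$ if it is neither complete nor anticomplete to $X$. A vertex \emph{misses} its non-neighbors. Paths are written as tuples, and ``is a $P_6$'' always refers to an induced path.

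A set is \emph{multipartite} if it has a partition into pairwise complete stable sets, its \emph{parts}; equivalently, if it is $(K_2\cup K_1)$-free. A part is \emph{trivial} if it has one vertex. A graph is paraglider-free if and only if the common neighbors of any two non-adjacent vertices form a multipartite set. We write $\pg{u,v}{xy}{z}$ for the paraglider in which $u,v$ are non-adjacent and complete to $\{x,y,z\}$, and $xy$ is the only edge in $\{x,y,z\}$.

An \emph{atom} is a connected graph with no clique cutset. Non-adjacent vertices are \emph{comparable} if their neighborhoods are nested. A graph is \emph{reduced} if it is an atom with no comparable vertices. Every vertex-critical graph is reduced and has minimum degree at least $\chi-1$. A stable set is \emph{good} if it meets all maximum cliques. A vertex of $G$ is \emph{small} if its degree is less than $\lfloor\frac32\omega(G)\rfloor$.

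Take disjoint cliques $A=\{a_1,\dots,a_k\}$, $B=\{b_1,\dots,b_k\}$ and $S=\{s_1,\dots,s_k\}$, and join $s_i$ to $a_j$ and $b_j$ whenever $i\ne j$. We complete this graph in two ways.
\begin{itemize}\itemsep=0pt
\item $G_k$ is obtained by adding the edges $a_1b_1,\dots,a_kb_k$. This graph is from \cite{HK}.
\item $J_k$ is obtained by adding vertices $y,z$ with $N(y)=A\cup\{z\}$ and $N(z)=B\cup\{y\}$.
\end{itemize}
Let $\cG_0$ be the class of $(G_{20},J_{20})$-free graphs in $\cG$.

Besides the theorems of Ramsey and of K\H{o}v\'ari, S\'os and Tur\'an, and the Chernoff bound, we use the following results.

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}[(a)]\itemsep=0pt
\item {\rm\cite{KM}} Every $(P_6,C_4)$-free graph satisfies $\chi\le\lceil\frac54\omega\rceil$.
\item {\rm\cite{Gy}} Every $P_6$-free graph satisfies $\chi\le5^{\omega-1}$.
\item {\rm\cite{Gy,BL}} A $P_6$-free graph $G$ with non-negative vertex weights has a set $Y$ of at most five vertices such that each component of $G\sm N[Y]$ has at most half of the total weight.
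\item {\rm\cite{FHT}} An $n$-vertex graph whose complement has no induced matching with $m$ edges has at most $n^{2m}$ maximal cliques.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:theta}
In a $P_6$-free graph, let $F_1,F_2,F_3$ be pairwise anticomplete connected sets, and let $x,y\in N(F_1)\cap N(F_2)\cap N(F_3)$ be non-adjacent. Then $x,y$ have a common neighbor in some $F_i$.
\end{lemma}
\begin{proof}
Otherwise an induced path from $x$ to $y$ through $F_1$ has at least four vertices. It extends by a neighbor of $x$ in $F_2$ and a neighbor of $y$ in $F_3$.
\end{proof}

The next lemma adapts an argument for $C_4$-free graphs from \cite{GHS}.
\begin{lemma}\label{lem:size}
A paraglider-free graph with $\alpha\le a$ has at most $2a^3\omega$ vertices.
\end{lemma}
\begin{proof}
Let $I$ be a maximum stable set. Each $v\in I$ forms a clique with the vertices whose only neighbor in $I$ is $v$. The remaining vertices lie in at most $\binom a2$ multipartite sets, each of size at most $a\omega$.
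\end{proof}

\section{Structure of ($P_6$,\,paraglider)-free graphs}
This section is devoted to the following theorem.

\begin{theorem}\label{thm:structure}
There are an integer $t\ge3$ and a function $m$ such that every reduced $G\in\cG$ with no good stable set has the following properties.
\begin{enumerate}[(a)]\itemsep=0pt
\item If $G\notin\cG_0$, then $G$ has a small vertex or $\chi(G)\le\lfloor\frac32\omega(G)\rfloor$.
\item There is a set $Z$ with $\omega(Z)\le50$ such that $G\sm Z$ is $K_{t,t}$-free.
\item If $G\in\cG_0$ and $\alpha(G)\le a$, then the complement of $G$ has no induced matching with $m(a)$ edges.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) combines Theorems~\ref{thm:J} and~\ref{thm:G} below, part (b) combines Theorems~\ref{thm:tri} and~\ref{thm:bi}, and part (c) is Theorem~\ref{thm:cocktail}.
\end{proof}

A \emph{core} is an inclusion-maximal multipartite set with at least three non-trivial parts. Given a core $K$, we put $W=V(G)\sm K$, and $\tau(x)=N(x)\cap K$ for $x\in W$. A subset of $W$ \emph{sees} the vertices of $K$ that have a neighbor in it.

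A connected set $F\subseteq W$ is a \emph{link} if it sees two non-adjacent vertices. In a link $F$ we fix a shortest path that sees two non-adjacent vertices, and we denote its first edge by $e(F)$. This edge exists by (R1) below. If $G$ is an atom, then every component of $W$ is a link.

\begin{theorem}\label{thm:core}
Let $K$ be a core of $G\in\cG$, and let $p,q$ be distinct vertices in a part $P$ of $K$.
\begin{enumerate}[(R1)]\itemsep=1pt
\item Each $\tau(x)$ is a clique. Distinct cores intersect in a clique.
\item If $xy$ is an edge of $W$ and $v\in\tau(y)\sm\tau(x)$, then $\tau(x)\sm\tau(y)$ has at most one vertex outside the part of $v$, and so at most two vertices. Hence an edge sees at most two non-adjacent pairs.
\item Let $e,e'$ be anticomplete edges of $W$. If $u\in K$ is mixed on $e$ and unseen by $e'$, and $u'\in K$ is mixed on $e'$ and unseen by $e$, then $u,u'$ lie in the same part.
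\item Let $xv$ be an edge of $W$, and let $y\in W$ be anticomplete to it. If $p\in\tau(x)$, $q\in\tau(y)$ and $p,q\notin\tau(v)$, then $\{v,x,y\}$ sees all of $K\sm P$.
\item Let $(v,x,y)$ be an induced path in $W$. If $p\in\tau(y)$ and $\{v,x\}$ sees neither $p$ nor $q$, then $\{v,x,y\}$ sees all of $K\sm P$.
\item There are no pairwise anticomplete links $F_1,F_2,F_3$ such that, for both $i=2$ and $i=3$, two parts of $K$ contain vertices unseen by $e(F_1)\cup e(F_i)$.
\item If $K$ has at least $21$ non-trivial parts, there are no five pairwise anticomplete links.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Proof of (R1).} Suppose that $x\in W$ has two neighbors in some part $P'$. Then $(K\sm P')\cup\{x\}$ is multipartite, so $x$ is complete to a non-trivial part $Q\ne P'$. Now $(K\sm Q)\cup\{x\}$ is multipartite, so $x$ is complete to $P'$. Thus $K\cup\{x\}$ is multipartite, a contradiction. If a core $K'$ contains two vertices of a part $P'$ of $K$, then the first assertion, applied to $K'$, gives $K\sm P'\subseteq K'$ and then $P'\subseteq K'$. So $K'=K$.

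\emph{Proof of (R2).} Two such vertices $u,u'$ would give $\pg{x,v}{uu'}{y}$.

\emph{Proof of (R3)--(R5).} In (R3), if $u,u'$ are adjacent, then $e\cup e'\cup\{u,u'\}$ induces a $P_6$. An unseen vertex $w\in K\sm P$ gives the $P_6$ $(v,x,p,w,q,y)$ in (R4), and $(v,x,y,p,w,q)$ in (R5).

\emph{Proof of (R6).} Let $\{F,F'\}=\{F_1,F_i\}$ with $i\in\{2,3\}$. Let the paths fixed in $F$ and $F'$ see the non-adjacent pairs $r,r'$ and $u,u'$, where $e(F)$ sees $r$ and $e(F')$ sees $u$. Suppose that the path in $F$ is not an edge. By minimality and $P_6$-freeness it extends to an induced path $(r,x,v,y,r')$, where $v$ has no neighbor in the part of $r$, and $e(F)=xv$ sees no non-adjacent pair. This $P_5$ cannot be extended, so $F'$ sees neither $r$ nor $r'$. If $u$ is in the part of $r$, then (R4) contradicts the hypothesis. Otherwise one of $u,u'$ is unseen by $xv$. It is mixed on an edge of $F'$, contrary to (R3).

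So the set $\Pi_i$ of non-adjacent pairs seen by $e(F_i)$ has one or two members, for $i=1,2,3$. By (R3) and (R4), $\Pi_1$ is comparable under inclusion with $\Pi_2$ and with $\Pi_3$. By Lemma~\ref{lem:theta} and (R1), no pair lies in all three sets. Hence $\Pi_2$ and $\Pi_3$ are the two singleton subsets of $\Pi_1$. Their pairs lie in different parts, so $e(F_2)$ and $e(F_3)$ violate (R3).

\emph{Proof of (R7).} There are eleven non-trivial parts in which each of the five edges $e(F)$ sees at most one vertex. Each such part has a vertex unseen by three of the edges. Two parts give the same triple of edges, contrary to (R6).
\end{proof}

\begin{theorem}\label{thm:J}
If $G\in\cG$ contains $J_{20}$, then $G$ has a small vertex.
\end{theorem}
\begin{proof}
Take cores $K\supseteq A\cup S$ and $K'\supseteq B\cup S$, and let $\tau$ refer to $K$. As there is no $\pg{a_i,b_j}{s_gs_h}{v}$,
\begin{equation}\label{eq:AB}
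\text{no vertex $v$ with at most two neighbors in $S$ has neighbors in both $A$ and $B$.}
\end{equation}
Let $Y$ (respectively $Z$) be the set of vertices complete to $A$ (respectively $B$) and anticomplete to $S$. Both sets are non-empty, and $Y\cap K=\es$. A vertex $v\notin K$ with two neighbors $a_i,a_h$ and no neighbor in $B$ is adjacent to each $z\in Z$, for otherwise $(v,a_i,s_h,s_i,b_h,z)$ is a $P_6$. In particular $Y$ is complete to $Z$. Non-adjacent $y,y'\in Y$ would give $\pg{y,y'}{a_1a_2}{z}$, so by symmetry $Y\cup Z$ is a clique. We may assume that $|Z|\le\omega(G)/2$. Fix $y\in Y$ and $z\in Z$.

We first show that every neighbor $v\notin K$ of $y$ lies in $Y\cup Z$. Suppose that $v$ has a neighbor $s_j$. By (R2), $v$ misses at most two vertices of $A$. So it has at most two neighbors in $S$, has none in $B$, and is adjacent to $z$. This gives $\pg{z,s_j}{b_gb_h}{v}$. Thus $v$ is anticomplete to $S$. If $v$ has no neighbor in $B$, then $v\in Y$, since a non-neighbor $a_i$ gives the $P_6$ $(v,y,a_i,s_h,b_i,b_h)$. If $v$ has a neighbor $b_i$, then $v\in Z$, since by \eqref{eq:AB} a non-neighbor $b_h$ gives the $P_6$ $(s_i,b_h,b_i,v,y,a_i)$.

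Next suppose that $u\in\tau(y)$ misses some $y'\in Y$. By (R1), $u$ is complete to $A$, and hence to $S$. Since $(y',y,u,s_1,b_2,b_1)$ is not a $P_6$, $u$ has a neighbor in $B$. So $u\in K'$ by (R1), and $u$ is complete to $B$. We obtain $\pg{u,y'}{a_1a_2}{z}$ if $u$ is adjacent to $z$, and $\pg{u,z}{b_1b_2}{y}$ if not. Hence $Y\cup\tau(y)$ is a clique, and $y$ has degree at most $\omega(G)-1+|Z|$.
\end{proof}

\begin{theorem}\label{thm:G}
Let $G\in\cG$ be reduced, with no good stable set and no small vertex. If $G$ contains $G_{20}$, then $\chi(G)\le\lfloor\frac32\omega(G)\rfloor$.
\end{theorem}
\begin{proof}
Write $\omega=\omega(G)\ge21$. Take cores $K\supseteq A\cup S$ and $K'\supseteq B\cup S$, and put
\[
\Sigma=K\cap K',\quad L=K\sm K',\quad L'=K'\sm K,\quad R=V(G)\sm(K\cup K').
\]
Then $A\subseteq L$ and $B\subseteq L'$, and $\Sigma$ is a clique by (R1). Each claim below also holds with the two sides exchanged.

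\begin{claim}\label{c:match}
The edges between $L$ and $L'$ form a matching.
\end{claim}
Suppose that $x\in L$ has neighbors $y,y'\in L'$. They are adjacent by (R1). Choose $s_i$ adjacent to $x,y,y'$. Then (R1) gives $\pg{x,b_i}{yy'}{a_i}$. \hfill$\Diamond$

\smallskip
Call a vertex of $R$ \emph{$A$-wide} (\emph{$B$-wide}) if it has at least four neighbors in $A$ (in $B$).

\begin{claim}\label{c:hom}
No $u\in L$ is mixed on an edge $xx'$ of $R$ with no $B$-wide end.
\end{claim}
Let $u$ be adjacent to $x$ only. For all but at most ten indices $h$, the vertex $b_h$ misses $x,x',u$, the vertex $u$ is adjacent to $a_h$ and $s_h$, and one of $a_h,s_h$ misses both $x$ and $x'$. For two such indices $h,l$, one of $(x',x,u,a_h,b_h,b_l)$ and $(x',x,u,s_h,b_l,b_h)$ is a $P_6$. \hfill$\Diamond$

\smallskip
We record a consequence of (R1) and the fact that $\Sigma$ is a clique:
\begin{equation}\label{eq:cl}
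\text{if $F\subseteq R$ and no vertex of $L$ is mixed on $F$, then $N(F)\cap K$ is a clique.}
\end{equation}

\begin{claim}
There is no wide vertex.
\end{claim}
An $A$-wide vertex $x$ has no neighbor $v\in L'$. Otherwise we can choose neighbors $a_i,a_g,a_h$ of $x$ such that $v$ misses $a_i$ and is adjacent to $s_g,s_h$, which gives $\pg{a_i,v}{s_gs_h}{x}$. By Claim~\ref{c:hom}, each neighbor of $x$ in $R$ is therefore $B$-wide, or is $A$-wide with the same neighbors in $L$ as $x$. If no edge joins an $A$-wide vertex to a $B$-wide vertex, then by \eqref{eq:cl} the neighborhood of the component of $R$ containing $x$ is a clique cutset.

So consider any such edge $xy$. Let $I$ and $J$ be the index sets of $N(x)\cap A$ and $N(y)\cap B$. If there are distinct $j\notin I$ and $h\notin J$, choose $i\in I\sm\{h\}$ and $l\in J\sm\{i,j\}$; then $(a_j,a_i,x,y,b_l,b_h)$ is a $P_6$. So one of $I,J$ has size $20$, or $I=J$ has size $19$. Take distinct $g,h\in I\cap J$. An $A$-wide neighbor $x'$ of $x$ would give $\pg{a_h,y}{xx'}{b_h}$ or the $P_6$ $(x',x,y,b_h,s_g,s_h)$. Hence $x$ has no $A$-wide neighbor, and likewise $y$ has no $B$-wide neighbor.

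Among the ends of these edges choose one with fewest neighbors in $A\cup B$, say an $A$-wide vertex $x$. Its neighbors in $R$ are pairwise non-adjacent, and each has at least $19$ neighbors in $B$. Two of them would give $\pg{y,y'}{b_gb_h}{x}$. So $x$ has degree at most $\omega$ and is small, a contradiction. \hfill$\Diamond$

\begin{claim}
$R=\es$.
\end{claim}
Let $F$ be a component of $R$, and let $X,Y,D$ be the intersections of $N(F)$ with $L,L',\Sigma$. By Claim~\ref{c:hom} and \eqref{eq:cl}, $X\cup Y$ is complete to $F$, and $X\cup D$ and $Y\cup D$ are cliques. As $G$ is an atom, some vertex of $X$ misses a vertex of $Y$, so $F\cup D$ is multipartite. A vertex of $F$ and a non-neighbor of it in $F\cup D$ would be comparable. So $F\cup D$ is a clique. Each $f\in F$ thus has degree at most $\omega-1+\min\{|X|,|Y|\}$. Hence $|X|,|Y|>\omega/2>10$.

We have $|\Sigma\sm D|\le1$, since two vertices $q,q'\in\Sigma\sm D$ give $\pg{x,y}{qq'}{f}$ for suitable $x\in X$ and $y\in Y$. Also, no $x\in X$ misses a vertex $q\in L$. Otherwise, by Claim~\ref{c:match} and since $f$ is not wide, we can choose $y\in Y$ and $i\ne j$ such that $(b_j,y,f,x,a_i,q)$ is a $P_6$. So all but at most one of the vertices of $X$ form trivial parts of $K$. Let $X^*$ be the set of these vertices, and define $Y^*$ likewise.

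The core $K$ has at most $\omega-20$ trivial parts, and so has $K'$. Hence a vertex $f'$ in a second component of $R$ would have at least three neighbors in each of $X^*,Y^*$, which gives $\pg{f,f'}{xx'}{y}$. Thus $R=F$. Take non-adjacent $x\in X^*$ and $y\in Y^*$. A maximum clique disjoint from $L'$ contains $x$, and one disjoint from $L$ contains $y$. A clique meeting both $L$ and $L'$ consists of two vertices and a subset of $F\cup D$ or of $\Sigma$. Replacing those two vertices by $X^*$ enlarges it. So $\{x,y\}$ is good, a contradiction. \hfill$\Diamond$

\smallskip
Let $\sigma=|\Sigma|$. As $(\Sigma\sm\{s_1\})\cup\{a_1,b_1\}$ is a clique, $\sigma\le\omega-1$. Call a part of $K$ or $K'$ \emph{free} if it is disjoint from $\Sigma$. Each of the two cores has at most $\omega-\sigma$ free parts.

Suppose that $\omega\ge\sigma+3$. Then every maximum clique lies in $K$ or $K'$ and meets all parts of that core. No single part is good, so both cores have exactly $\omega-\sigma\ge3$ free parts. Every free part of $K$ has an edge to every free part of $K'$, since otherwise their union is good. By Claim~\ref{c:match}, free parts have size at least three. Take an edge $xy$ between free parts of $K$ and $K'$, and non-adjacent vertices $x'\ne x$ and $y'\ne y$ in the respective parts. Then $(x',a_i,x,y,b_j,y')$ is a $P_6$ for suitable $i\ne j$.

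So $\omega\le\sigma+2$. No $s\in\Sigma$ is mixed on an edge $xy$ with $x\in L$ and $y\in L'$. Indeed, if $s$ misses only $x$, say, then any $s_i$ adjacent to $x,y,s$ gives $\pg{a_i,y}{sb_i}{x}$. Partition $\Sigma$ into sets $\Sigma_1,\Sigma_2$ of size at most $\lceil\sigma/2\rceil$. Use one color for each part of $K$ meeting $\Sigma_1$, and one for each part of $K'$ meeting $\Sigma_2$.

The uncolored vertices of each of $L,L'$ lie in at most $\ell=\lceil\sigma/2\rceil+\omega-\sigma$ parts, and the edges between these two sets only join free parts. There are at most four free parts in all, and $\ell\ge4$. So $\ell$ new colors suffice: on each side give different parts different colors, and give all free parts different colors. The total is $\omega+\lceil\sigma/2\rceil\le\lfloor\frac32\omega\rfloor$.
\end{proof}

\begin{theorem}\label{thm:tri}
If $G\in\cG$ is reduced and contains $K_{5,5,2}$, then $G$ has a good stable set.
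\end{theorem}
\begin{proof}
Take a core $K$ with parts $P,Q$ of size at least five. No four vertices of $W$ see all of $P$ or all of $Q$. For $p\in P$ let $L_p=N(p)\cap W$, and let $L=\bigcup_pL_p$. The classes $L_p$ are disjoint, and they are non-empty since $G$ has no comparable vertices. By (R6), $W$ has at most two components. So some edge of $W$ is \emph{crossing}, meaning that a vertex of $P$ is mixed on it.

By (R4) and (R5), a crossing edge is complete to $L_q$ whenever it does not see $q\in P$. Applying this twice shows that an end $v$ of a crossing edge is complete to every class not containing $v$. It follows that the classes are pairwise complete, and that every vertex of $W\sm L$ with a neighbor in $L$ is complete to $L$. Non-adjacent $x,x'\in L_p$ would give $\pg{x,x'}{yy'}{p}$, with $y,y'$ from two other classes. So $L$ is a clique. By (R5), no vertex of $L$ is mixed on an edge of $W\sm L$.

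Pick $x_p\in L_p$ for each $p\in P$. A component of $W$ disjoint from $L$ would see a non-adjacent pair in $K\sm P$. One vertex of this pair is unseen by some edge $x_px_q$, contrary to (R3). So $W$ is connected, and each $x_p$ is adjacent to all other vertices of $W$.

Fix $p\in P$. We claim that $x_p$ lies in every maximum clique $C$ containing a vertex $v\in W$. Suppose not, and let $X=\{x_q:q\in P\sm\tau(v)\}$, so that $|X|\ge4$. By (R2), each vertex of $X$ misses at most one vertex of $C\sm P$. By (R2) again, no two of them miss different vertices of $C\sm P$. If $C$ meets $P$, then $C\cap X=\es$, and we enlarge $C$ by exchanging at most two vertices for $X$. Otherwise $x_p$ misses some $u\in(C\cap K)\sm P$. As there is no $\pg{x_p,u}{x_qx_{q'}}{p}$, at least three vertices of $X$ miss $u$, and exchanging $u$ for them enlarges $C$. This proves the claim.

If $x_p$ is anticomplete to a part $P'$ of $K$, then $P'\cup\{x_p\}$ is good. Otherwise $\tau(x_p)\cup\{x_p\}$ is larger than every clique of $K$, and $\{x_p\}$ is good.
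\end{proof}

\begin{theorem}\label{thm:bi}
There is an integer $t$ such that every $K_{5,5,2}$-free atom $G\in\cG$ has a set $Z$ with $\omega(Z)\le50$ for which $G\sm Z$ is $K_{t,t}$-free.
\end{theorem}
\begin{proof}
Here a \emph{biclique} $(P,Q)$ is an induced complete bipartite graph with both sides of size at least five. A \emph{hub} is a vertex complete to it. The following hold for vertices outside $P\cup Q$, and also with the sides exchanged.
\begin{enumerate}[(B1)]\itemsep=0pt
\item The hubs form a clique.
\item A non-hub $x$ with two neighbors $p,p'\in P$ is anticomplete to $Q$ and adjacent to all hubs.
\item Two non-hubs $x,x'$ with two common neighbors $p,p'\in P$ are non-adjacent.
\item If $x$ is mixed on $P$, there is an induced path $(x,p,q,p')$ with $p,p'\in P$ and $q\in Q$.
\end{enumerate}
Indeed, (B1) holds as $G$ is $K_{5,5,2}$-free. In (B2), $Q\cup\{x\}$ is multipartite. If $x$ were complete to $Q$, then $P\cup\{x\}$ would be multipartite and $x$ would be a hub. A hub $u$ missing $x$ gives $\pg{p,p'}{uq}{x}$. A failure of (B3) gives $\pg{p,p'}{xx'}{q}$, and (B4) follows from (B2). Note that, by (B1) and (B2), a vertex missing a hub has at most one neighbor in each side.

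Call a vertex \emph{central} if it is a hub of some biclique with sides of size ten.

\begin{claim}\label{c:central}
No biclique with sides of size $1500$ consists of central vertices.
\end{claim}
Let $(P,Q)$ be one. For each of its vertices $v$ take a biclique $H_v\subseteq N(v)$ with sides of size ten. Let $v\in P$. Each vertex of $P\sm\{v\}$ has at most one neighbor in each side of $H_v$. By (B2), each vertex of $H_v$ that is not complete to $P$ has at most one neighbor in $Q$. Say that $v$ \emph{forbids} these at most $20$ vertices of $Q$. Treat $v\in Q$ symmetrically. As $36\cdot40<1500$, a random choice gives six vertices on each side, none forbidding another. For each chosen $v$, delete from $H_v$ the neighbors of the other five chosen vertices on its side. Then $H_v$ is still a biclique, and $v$ is the only chosen vertex with a neighbor in it.

Let $H$ consist of five chosen vertices from each side, and let $v_0$ be another chosen vertex. Let $F$ be the component of $G\sm N[H]$ containing $H_{v_0}$. A vertex of $N(F)$ that starts an induced $P_4$ with its other three vertices outside $N[F]$ is complete to $F$. By (B4), this applies to every vertex of $N(F)$ mixed on a side of $H$. In particular, for $v\in H$, the vertices of $H_v\cap N(F)$ are hubs of $H_{v_0}$ and form a clique. So whenever $x\in N(F)$ misses $v\in H$, there is a vertex $g_v\in H_v\sm(N[F]\cup N(x))$.

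Let $x\in N(F)$ be a non-hub of $H$. If $x$ is mixed on neither side, then it is complete to one side and anticomplete to the other, and it starts an induced path $(x,p,q,g_q)$. So in all cases $x$ is complete to $F$. By (B1) for $H_{v_0}$, these non-hubs form a clique, and so do the hubs of $H$.

As $G$ is an atom, some such $x$ misses a hub $u\in N(F)$ of $H$. Let $f\in F$ be adjacent to $u$. By (B2), and as there is no $\pg{x,u}{pq}{f}$, $x$ has exactly one neighbor $p$ in $H$. Take an induced path $(p,q,p')$ in $H$. Then $(f,x,p,q,p',g_{p'})$ is a $P_6$. \hfill$\Diamond$

\smallskip
Call a biclique $(P,Q)$ \emph{lean} if $|P|=|Q|=12$ and $P$ has no central vertex. Call $v\in P$ \emph{exceptional} for it if there are non-adjacent vertices $y,z\notin P\cup Q$ with $N(y)\cap P=\{v\}$ and $N(z)\cap P=P\sm\{v\}$.

Not all vertices of $P$ are exceptional. Otherwise take four of them, $v_1,\dots,v_4$, with corresponding $y_i,z_i$. The $z_i$ are pairwise non-adjacent by (B3). As there is no $\pg{z_2,z_3}{v_1y_1}{v_4}$, we may assume that $y_1$ misses $z_2$. Then $(y_1,v_1,z_2,v_3,z_1,v_2)$ is a $P_6$.

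Let $Z$ be the set of all vertices that lie in $P$ and are non-exceptional for some lean biclique $(P,Q)$. By Claim~\ref{c:central}, $G\sm Z$ is $K_{t,t}$-free for $t=1511$.

\begin{claim}
$\omega(Z)\le50$.
\end{claim}
Let $v_1,\dots,v_{51}\in Z$ form a clique, with corresponding bicliques $(P_i,Q_i)$. Fix $i$. No $v_j$ is a hub of $(P_i,Q_i)$, and at most one lies in $Q_i$. So by (B3), at most twelve of the $v_j$ have a neighbor in $P_i'=P_i\sm\{v_i\}$. A digraph with out-degrees at most twelve is $25$-colorable. Hence we may assume that $\{v_1,v_2,v_3\}$ is anticomplete to $P_1'\cup P_2'\cup P_3'$.

For $\{i,j,l\}=\{1,2,3\}$, let $Q_i'=Q_i\sm(N(v_j)\cup N(v_l))$ and $H_i=P_i'\cup Q_i'$. By (B2), $|Q_i'|\ge10$. Let $q\in Q_i'$. By (B4), $q$ is not mixed on a side of $H_j$, or $(v_l,v_i,q)$ would extend to a $P_6$.

Suppose that $q$ is anticomplete to $H_j$, and take $p\in P_i'$. As $p$ is not central, it is not complete to $H_j$. If it is mixed on $H_j$, then $(v_l,v_i,q,p)$ extends to a $P_6$. Otherwise $(p,q,v_i,v_j)$ does. So $q$ is complete to a side of $H_j$. This side is not $P_j'$, since $v_l$ and $q$ would make $v_j$ exceptional. Thus $Q_1',Q_2',Q_3'$ are pairwise complete, and $G$ contains $K_{5,5,2}$, a contradiction.
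\end{proof}

\begin{theorem}\label{thm:cocktail}
For every $a$ there is an $m$ with the following property. If $G\in\cG_0$ is reduced, $\alpha(G)\le a$, and the complement of $G$ has an induced matching with $m$ edges, then $G$ has a good stable set.
\end{theorem}
\begin{proof}
Suppose that $G$ has no good stable set. Let $K$ be any core, with non-trivial parts $M_1,M_2,\dots$. Label the vertices of each part arbitrarily by $1,2,\dots$, and let $r_i$ denote the vertex of $M_i$ with label $r$. For $w\in W$, let $w(i)$ be the label of its neighbor in $M_i$, or $0$ if it has none. Put $T_i=\{w\in W:w(i)=0\}$ and $L_i=W\sm T_i$. As $G$ has no comparable vertices, every vertex of $M_i$ has a neighbor in $W$.

Consider a sequence $(w_i)_{i\in\Omega}$ in $W$. It has \emph{pattern} $(\lambda,\mu,\rho)$ if its terms are all equal or pairwise adjacent, and for $h,i\in\Omega$ the value $w_i(h)$ is $\lambda$, $\mu$ or $\rho$ according as $h<i$, $h=i$ or $h>i$. Since $\alpha(G)\le a$, Ramsey's theorem lets us restrict any two sufficiently long sequences to a long common index set on which both have patterns, and on which adjacency between their terms depends only on the order of the indices. ``Long'' and ``many'' refer to sufficiently large functions of $a$. We restrict only a bounded number of times, and each time we renumber $\Omega$ as $1,2,\dots$. The first four claims, which hold for every core and labeling, show that a long sequence with a pattern has $\lambda=\mu=\rho$.

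\begin{claim}\label{c:pat}
If $\lambda\ne\rho$, then one of them is $0$ and $\mu\in\{\lambda,\rho\}$. If $\mu\ne0$, then $\lambda,\rho\in\{0,\mu\}$.
\end{claim}
For the first statement, apply (R2) to the edge $w_1w_5$ and the parts $M_2,M_3,M_4$. One of $\lambda,\rho$ is $0$, and $\tau(w_1),\tau(w_5)$ are nested, which gives $\mu\in\{\lambda,\rho\}$. For the second, it remains to exclude $(r,q,r)$ with distinct non-zero $q,r$. In that case the vertices $s_i=r_i$, $a_i=q_i$ and $b_i=w_i$ give $G_{20}$. \hfill$\Diamond$

\begin{claim}\label{c:private}
No long sequence $(z_i)$ has pattern $(0,r,0)$ with $r\ne0$.
\end{claim}
Take $q\in\{1,2\}\sm\{r\}$ and neighbors $y_i\in W$ of $q_i$, and restrict the indices as above. By Claim~\ref{c:pat}, no $y_i$ is adjacent to any $r_j$. By (R4), $y_i$ is adjacent to $z_i$ or $z_j$ whenever $j\ne i$. So by (R2), $(y_i)$ has pattern $(0,q,0)$. Neither $(y_2,y_1,q_1,r_3,z_3,z_4)$ nor $(z_2,z_1,r_1,q_3,y_3,y_4)$ is a $P_6$, so $y_i$ is adjacent to $z_j$ for all $i\ne j$.

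Let $v\in L_i$ with $i\in\Omega$, and assume by the symmetry of the two sequences that $v$ misses $r_i$. Fix $j\ne i$. By (R4), $v$ is adjacent to $z_i$ or to both $z_j$ and $y_j$. It misses one of $r_j,q_j$. So by (R2), every vertex of $W$ has neighbors in at most two of the parts indexed by $\Omega$. By (R5), no vertex of $L_i$ is mixed on an edge of $T_i$, for $i\in\Omega$. By (R2), there is also a clique $O$ with $\tau(z_i)=O\cup\{r_i\}$ for all $i$.

A component of $W$ avoiding the $z_i$ would be a link, so some $u\in K\sm O$ would be mixed on one of its edges. This edge and a suitable edge $z_iz_j$ violate (R3). So $W$ is connected. An induced path from $v\in W$ to $z_1$ lies in $T_i$ for all but at most ten $i\in\Omega$, and then $v$ is adjacent to $z_i$. It follows that, for every $i\in\Omega$, the set $T_i$ is connected and complete to $L_i$.

Let $Z_i$ be the component containing $z_i$ of the complement of $G[W]$. Then $Z_i\subseteq L_i$, so $Z_1\ne Z_2$. If $|Z_2|>1$, then $Z_1$ is multipartite and hence stable. So we may assume that $Z_1$ is stable. As $|Z_1|\le a$, some $M_j$ is anticomplete to it. Some maximum clique $C$ avoids $Z_1\cup M_j$. Then $C$ meets $W$, and $z_1$ misses some $u\in C\cap K$. In particular $u\notin O$. Each $v\in C\cap W$ lies in some $T_g$, and (R2) applied to $vz_g$ gives $\tau(v)\subseteq O\cup\{u\}$. Choose distinct $g,h\in\Omega$ with $u\notin M_g\cup M_h$. Then $(C\sm\{u\})\cup\{z_g,z_h\}$ is a larger clique, a contradiction. \hfill$\Diamond$

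\begin{claim}
No long sequence $(b_i)$ has pattern $(r,0,r)$ with $r\ne0$.
\end{claim}
Put $s_i=r_i$ and $a_i=q_i$, where $q\in\{1,2\}\sm\{r\}$. The resulting cliques $A,B,S$ are joined as in $J_k$. Apply Claims~\ref{c:pat} and~\ref{c:private} to a sequence of neighbors of the $a_i$ in $W$. After restriction, its first or last term $y$ is complete to $A$, and so anticomplete to $S$. The same argument in a core containing $B\cup S$ gives, after restriction, a vertex $z$ complete to $B$ and anticomplete to $S$. As in \eqref{eq:AB}, $y$ is anticomplete to $B$ and $z$ to $A$. Since $(y,a_1,s_2,s_1,b_2,z)$ is not a $P_6$, $yz$ is an edge. So $G$ contains $J_{20}$, a contradiction. \hfill$\Diamond$

\begin{claim}
No long sequence $(w_i)$ has a pattern with $\lambda\ne\rho$.
\end{claim}
By symmetry, let $\lambda=0$ and $\rho=r$. Take $q$ and $(y_i)$ as at the start of Claim~\ref{c:private}, so that no $y_i$ is adjacent to any $r_j$. By (R2), $y_3$ misses $w_2$ and $w_4$. But $\{w_4,w_2,y_3\}$ does not see $r_1$, contrary to (R4). \hfill$\Diamond$

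\smallskip
Now let $K$ be a core with at least $m$ non-trivial parts. Consider three conditions on an index $i$.
\begin{enumerate}[(i)]\itemsep=0pt
\item Some edge $xy$ of $W$ has $x(i)\ne y(i)$, and $\tau(x),\tau(y)$ are not nested.
\item Some vertex of $T_i$ has a neighbor in every $M_j$ with $j\ne i$.
\item Some component of $W$ lies in $T_i$.
\end{enumerate}
If many indices satisfy (i), we obtain sequences $(x_i),(y_i)$ with different constant patterns, contrary to (R2). If many satisfy (ii), we obtain a non-constant pattern.

Suppose that many satisfy (iii). Then a single component $F_1$ of $W$ lies in $T_i$ for many $i$. Choose such an $i$ that fails (i). An edge on which a vertex of $M_i$ is mixed sees no non-adjacent pair, so it violates (R3) together with an edge of the link $F_1$. Hence there is no such edge, and neighbors of two vertices of $M_i$ lie in two further components $F_2,F_3$ of $W$. By (R2) and the choice of $F_1$, this contradicts (R6).

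So for large $m$, some index $i$ satisfies none of the conditions. Let $F$ be a component of $T_i$, and put $X=N(F)\cap W\ne\es$ and $D=N(F)\cap K$. If $y\in X$ is adjacent to $x\in F$, then $\tau(x)\subseteq\tau(y)$, as (i) fails. Since (ii) fails, (R5) shows that $X$ is complete to $F$. Hence $D$ is a clique complete to $X$. As $G$ is an atom, $X$ is not a clique, so $F\cup D$ is multipartite. As $G$ has no comparable vertices, $F\cup D$ is a clique. Thus every maximal clique meeting $F$ contains $F$.

In a clique disjoint from $T_i$, all vertices of $W$ have the same neighbor in $M_i$, again as (i) fails. So a maximal clique disjoint from $T_i$ meets $M_i$. Therefore $M_i$, together with one vertex from each component of $T_i$, is a good stable set.
\end{proof}

\section{Coloring ($P_6$,\,paraglider)-free graphs}
We first color the graphs in $\cG_0$ with an error term that depends on the number of vertices.

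\begin{lemma}\label{lem:dense}
For every $\eps>0$ there is a $C$ such that every $n$-vertex graph $G\in\cG_0$ satisfies $\chi(G)\le\frac54\omega(G)+\eps n+C$.
\end{lemma}
\begin{proof}
Let $C$ be large, and let $G$ be a smallest counterexample, so $n>C$. Then $G$ is reduced, has no good stable set, and has $\alpha(G)\le a:=\lceil1/\eps\rceil$. By Theorems~\ref{thm:structure}(c) and~\ref{thm:known}(d), $G$ has at most $n^{2m(a)}$ maximal cliques. The vertices that extend a given induced $P_3$ to an induced $C_4$ form a stable set. So $G$ has at most $an^3$ induced four-cycles.

Assign the vertices independently and uniformly to $q=\lceil n^{3/4}\rceil$ classes. By the Chernoff bound, a given clique has more than $\omega(G)/q+n^{1/5}$ vertices in a given class with probability at most $\exp(-n^{3/20}/3)$. The expected number of induced four-cycles inside classes is at most $an^{3/4}$. So in some outcome every class has clique number at most $\omega(G)/q+n^{1/5}$, and deleting at most $2an^{3/4}$ vertices makes all classes $C_4$-free. By Theorem~\ref{thm:known}(a),
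\[
\chi(G)\le\tfrac54\omega(G)+q\left(\tfrac54n^{1/5}+1\right)+2an^{3/4}\le\tfrac54\omega(G)+\eps n,
\]
a contradiction.
\end{proof}

The next four lemmas remove the dependence on $n$ for $K_{t,t}$-free graphs. In them $t\ge3$ is fixed, and $\omega=\omega(G)$. The first also follows from Lemma~\ref{lem:size} and a much more general theorem of Hajebi and Spirkl \cite{HS}; we give a direct proof.

\begin{lemma}\label{lem:tw}
There is an integer $b$ such that every $K_{t,t}$-free $G\in\cG$ has a tree decomposition with bags of size at most $b\omega$.
\end{lemma}
\begin{proof}
Let $R$ be a large integer depending on $t$, and let $k=5R\omega$. We show that for every non-empty $X\subseteq V(G)$ there is a set $U$ with $|U|\le k$ such that no component of $G\sm U$ has more than $0.9|X|$ vertices of $X$. The usual recursion then gives bags of size at most $11k+1$. Namely, for a connected set $F$ with $|N(F)|\le10k$, let $X$ be $N(F)$ plus a vertex of $F$, use the bag $X\cup(U\cap F)$, and continue with the components of $F\sm(X\cup U)$.

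Suppose that some $X$ has no such $U$. Give each vertex load $0$, and perform $R\omega$ rounds as follows. Let $U$ be the set of vertices of load at least $1$. For each pair in $X\times X$ that lies in one component of $G\sm U$, choose an induced path joining it in $G\sm U$. Add to the load of each vertex the probability that it lies on the path of a uniformly random pair. The total load grows by at most $5$ per round. So $|U|\le k$ throughout, and in each round a random pair receives a path with probability more than $0.81$.

Let $\nu(v)$ be the final load of $v$ divided by $R\omega$. Then $\nu(v)\le2/(R\omega)$ and $\nu(V(G))\le5$. Let $H=\{v:\nu(N[v])\ge\frac1{20}\}$ and $a=200t$. Suppose that $H$ has a stable set of size $a$. By averaging, some $t$ of its vertices have a common neighborhood of $\nu$-weight at least $1/(40\binom at)$. This neighborhood is multipartite with parts of size less than $t$, so its weight is at most $2t/R$. For large $R$ this is impossible. So $\nu(H)\le4a^3/R\le\frac1{20}$ by Lemma~\ref{lem:size}.

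Apply Theorem~\ref{thm:known}(c) to $G\sm H$, with unit weights on $X\sm H$, to obtain $Y$. Then $\nu(H\cup N[Y])\le0.3$. A random pair lies in one component of $G\sm(H\cup N[Y])$ with probability at most $\frac12$. So in each round it receives a path meeting $H\cup N[Y]$ with probability more than $0.31$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:many}
For every $N$ there is a $D$ such that the following holds. Given $D\omega$ disjoint non-empty cliques in a $K_{t,t}$-free $G\in\cG$, there is a set $U$ with $|U|\le(b+1)\omega$ such that $N$ of the cliques lie in distinct components of $G\sm U$.
\end{lemma}
\begin{proof}
Put $M=6N$, $R=M^{bM+1}$ and $D=5b(4N)^R$. Root the decomposition of Lemma~\ref{lem:tw}, and assign each clique to a node whose bag contains it. Let $w(x)$ count the cliques assigned to the subtree at $x$. If $w(x)\ge2b\omega$, then at least half of them avoid the bag of $x$. If moreover every child $y$ of $x$ has $w(y)\le w(x)/(2N)$, then this bag serves as $U$.

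Otherwise, by following heaviest children from the root, we find nodes $x_0,\dots,x_R$ in this order on a descending path, with $w(x_j)/(4N)\le w(x_{j+1})\le w(x_j)/2$ and $w(x_j)\ge5b\omega$. Let $X_j$ be the bag of $x_j$. For $j<R$, some clique $C_j$ assigned to the subtree at $x_j$, but not to that at $x_{j+1}$, avoids $X_j\cup X_{j+1}$. It then avoids every $X_i$.

The function $f(\ell)=\max_j|X_j\cap X_{j+\ell}|$ is non-increasing and at most $b\omega$. So $f(\ell)-f(M\ell)\le\omega/M$ for some $\ell\le R/M$. Choose $j$ attaining $f(M\ell)$, and put $Y_g=X_{j+g\ell}$ for $0\le g\le M$. Let $U=\bigcup_{g<M}(Y_g\cap Y_{g+1})$. Each term contains $Y_0\cap Y_M$ and at most $\omega/M$ other vertices, so $|U|\le(b+1)\omega$.

A vertex outside $U$ lies in at most one $Y_g$. A path between two of the cliques $C_{j+6g\ell}$, $0\le g<N$, meets six of the sets $Y_g$. Since $G\sm U$ is $P_6$-free, it has no such path.
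\end{proof}

\begin{lemma}\label{lem:boundary}
For all $d,\delta>0$ there is an $N_0$ such that the following holds. Let $G\in\cG$ be $K_{t,t}$-free with $\omega$ sufficiently large, and let $|U|\le d\omega$. Among any $N_0$ pairwise anticomplete connected sets in $G\sm U$, there is a set $F$ such that $N(F)\cap U$ has fewer than $\delta\omega^2$ non-adjacent pairs.
\end{lemma}
\begin{proof}
Suppose not. Put $\ell=4t$ and $r=t\cdot2^{4^\ell}$. If $N_0$ is large, then by double counting there are $r$ of the sets whose neighborhoods in $U$ share $\delta'\omega^2$ non-adjacent pairs, where $\delta'>0$ does not depend on $\omega$. By the K\H{o}v\'ari--S\'os--Tur\'an and Ramsey theorems, the intersection of these neighborhoods contains anticomplete sets $X,Y$ of size $\ell$, each a clique or a stable set.

The \emph{trace} of a vertex is its set of neighbors in $X\cup Y$. Some $t$ of the $r$ sets have the same family of traces. By Lemma~\ref{lem:theta}, for all $x\in X$ and $y\in Y$ this family has a member $T(x,y)$ containing $x$ and $y$. It is complete to a stable set of size $t$. So it is multipartite and disconnected, hence stable, and $|T(x,y)|<t$. Below, $v_1,v_2,v_3$ are taken from three different sets among these $t$.

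Suppose that $X$ is a clique. Choose distinct $x,x',x''\in X$, any $y\in Y$, and $y'\in Y\sm T(x,y)$. Let $v_1,v_2,v_3$ have traces $T(x,y),T(x',y'),T(x'',y')$. Then $(v_1,x,x',v_2,y',v_3)$ is a $P_6$.

So by symmetry both $X$ and $Y$ are stable. Choose $x,x'\in X$ and $y,y'\in Y$ independently and uniformly. Each of the events $x'\in T(x,y)$, $y'\in T(x,y)$, $y'\in T(x',y)$ and $y\in T(x',y')$ has probability less than $\frac14$, so some choice avoids all four. Let $v_1,v_2,v_3$ have traces $T(x,y),T(x',y),T(x',y')$. Then $(v_1,y,v_2,x',v_3,y')$ is a $P_6$.
\end{proof}

We now pass to a minimal set with a simple boundary, a device familiar from work on highly connected subgraphs \cite{AK}.

\begin{lemma}\label{lem:Ktt}
For every $\eps\in(0,1)$ there is a $C$ such that every $K_{t,t}$-free $G\in\cG_0$ satisfies $\chi(G)\le(\frac54+2\eps)\omega+C$.
\end{lemma}
\begin{proof}
Put $d=b+3$, $\eta=\eps/100$ and $\beta=20\eta/t$. Choose an integer $f$ with $2^{-f}d<\beta/4$, and let $h=\lceil2(d/\beta)^f\rceil$. Take $N_0$ from Lemma~\ref{lem:boundary} with $\delta=\eta^2$, and $D$ from Lemma~\ref{lem:many} with $N=N_0+5h$. We may assume that $G$ is vertex-critical. By Theorem~\ref{thm:known}(b), we may also assume that $\omega$ is large compared with all these constants.

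A \emph{near-clique} is the union of a clique and at most $\eps\omega$ further vertices. Let $L$ be a minimal non-empty set such that $N(L)$ is a near-clique. It exists, since $V(G)$ qualifies. We claim that $L$ does not contain $D\omega$ disjoint cliques of size $h+1$.

Suppose that it does. Add $N(L)$ to the set given by Lemma~\ref{lem:many}. We obtain a set $U$ with $|U|\le d\omega$ and components $L_1,\dots,L_N\subseteq L$ of $G\sm U$, each containing $K_{h+1}$. Call a core \emph{heavy} if at least $\beta\omega$ of its parts contain two vertices of $U$.

\emph{There are at most $h$ heavy cores.} For a heavy core $K$, let $V_K\subseteq U$ be the union of $\lceil\beta\omega\rceil$ non-adjacent pairs from distinct parts. By (R1), a vertex outside $K$ is adjacent to at most half of $V_K$. By Markov's inequality, at least half of the tuples in $V_K^f$ have fewer than $\beta\omega/2$ common neighbors in $U\sm K$. Suppose that such a tuple also lies in $V_{K'}^f$. At least $\beta\omega-f$ of the pairs of $V_{K'}$ are complete to it, so one of these pairs lies in $K$. Then $K=K'$ by (R1). Counting tuples in $U^f$ gives the bound.

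Discard every $L_i$ that is the only one meeting some heavy core. For the remaining $L_i$, the intersection with each heavy core lies in one part, so it is stable. Thus $L_i$ has a vertex outside all heavy cores. Let $F_i$ be a component of the set of these vertices. By (R7), after discarding at most $4h$ further indices, $N(F_i)$ meets each heavy core in a clique. In particular, $|N(F_i)\sm U|\le h$. By Lemma~\ref{lem:boundary}, for some remaining $i$ the set $X=N(F_i)\cap U$ has fewer than $\eta^2\omega^2$ non-adjacent pairs.

By the minimality of $L$, the set $N(F_i)$ is not a near-clique. So $X$ has at least $(\eps\omega-h)/2\ge25\eta\omega$ disjoint non-adjacent pairs. At most $2\eta\omega$ vertices of $X$ have $\eta\omega$ or more non-neighbors in $X$; drop the pairs containing them. Each remaining pair is complete to all but at most $2\eta\omega$ of the others. So three of them are pairwise complete and lie in a core $K$. By (R1), $K$ contains every pair complete to the first of these, and so at least $21\eta\omega$ pairs. At most one part of $K$ has $t$ or more vertices, and it contains at most $\eta\omega$ of the pairs. So $K$ is heavy. But $N(F_i)\cap K$ is not a clique, and this contradiction proves the claim.

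Take a maximal family of disjoint $(h+1)$-cliques in $L$. It shows that $N[L]$ is the union of at most $D'\omega$ vertices, where $D'=(h+1)D+2$, and a set with clique number at most $h$. Lemma~\ref{lem:dense}, applied with $\eps/D'$, and Theorem~\ref{thm:known}(b) give $\chi(N[L])\le(\frac54+\eps)\omega+C$.

Write $N(L)=Q\cup E$, where $Q$ is a clique and $|E|\le\eps\omega$. Color $G\sm L$ from a palette of size $\max\{\chi(G\sm L),\chi(N[L])+|E|\}$. Color $L\cup Q$ separately, using only colors absent from $E$. After permuting these colors, the two colorings agree on every vertex of $Q$ whose first color is absent from $E$. Using the second coloring on $L$ and the first elsewhere, we color $G$. Since $\chi(G\sm L)<\chi(G)$, it follows that $\chi(G)\le\chi(N[L])+\eps\omega$.
\end{proof}

\begin{theorem}\label{thm:54}
For every $\eps>0$ there is a $C$ such that every $(P_6,\text{paraglider},G_{20},J_{20})$-free graph $G$ satisfies $\chi(G)\le(\frac54+\eps)\omega(G)+C$.
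\end{theorem}
\begin{proof}
A smallest counterexample is reduced and has no good stable set. Take $Z$ from Theorem~\ref{thm:structure}(b). Color $G\sm Z$ by Lemma~\ref{lem:Ktt}, and color $Z$ with $5^{49}$ further colors. For large $C$ this is a contradiction.
\end{proof}

The main theorem now follows.

\begin{theorem}\label{thm:main}
There is an integer $C$ such that every ($P_6$,\,paraglider)-free graph $G$ satisfies
\[
\chi(G)\le\max\left\{\lfloor\tfrac32\omega(G)\rfloor,\ \lfloor\tfrac43\omega(G)\rfloor+C\right\}.
\]
In particular, $\chi(G)\le\lfloor\frac32\omega(G)\rfloor$ whenever $\omega(G)\ge\omega_0:=6C$.
\end{theorem}
\begin{proof}
Take an integer $C$ from Theorem~\ref{thm:54} with $\eps=\frac1{12}$, and let $G$ be a smallest counterexample. Then $G$ is vertex-critical, so it is reduced and has no small vertex. The bound drops by at least one when $\omega$ drops by one, so $G$ has no good stable set. By Theorem~\ref{thm:structure}(a), $G\in\cG_0$, contrary to Theorem~\ref{thm:54}.
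\end{proof}

To see that the bound is exact, let $H_k$ be obtained from $G_k$, $k\ge1$, by adding vertices $u,v$ with $N(u)=A\cup S$ and $N(v)=B\cup S$. For $k\ge2$ this graph belongs to the class $\mathcal H$ of \cite{HK}. Its complement is $K_{k+1,k+1}$ with $k$ disjoint edges subdivided once. So $\alpha(H_k)=2$, and $H_k$ is $P_5$-free. Up to symmetry, its non-adjacent pairs are $uv$, $ub_i$, $a_is_i$, and $a_ib_j$ with $i\ne j$. Their common neighborhoods are
\[
S,\quad\{a_i\}\cup(S\sm\{s_i\}),\quad(A\cup S\cup\{u\})\sm\{a_i,s_i\},\quad\{a_j,b_i\}\cup(S\sm\{s_i,s_j\}).
\]
All four are multipartite, so $H_k$ is paraglider-free. Every clique lies in $A\cup S\cup\{u\}$, in $B\cup S\cup\{v\}$, or in some $\{a_i,b_i\}\cup(S\sm\{s_i\})$. Hence $\omega(H_k)=k+1$, and
\[
\chi(H_k)\ge\lceil(3k+2)/2\rceil=\lfloor\tfrac32\omega(H_k)\rfloor.
\]
Equality holds, since $\chi(G_k)\le\lceil3k/2\rceil$ by \cite{HK} and $u,v$ can share a new color.

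The graphs $H_k$ are also $(P_2\cup P_3)$-free. So the bound $\max\{\omega+3,\lfloor\frac32\omega\rfloor-1\}$, as stated in the arXiv version of \cite{CK}, is too small for $\omega\ge8$. We have not used that bound.

\begin{corollary}
The largest chromatic number of a ($P_6$,\,paraglider)-free graph with clique number $w\ge\omega_0$ is $\lfloor\frac32w\rfloor$. For ($P_5$,\,paraglider)-free graphs it is $\lfloor\frac32w\rfloor$ for every $w\ne5$, and $8$ for $w=5$.
\end{corollary}
\begin{proof}
The upper bounds are Theorem~\ref{thm:main} and the theorem of \cite{HK} quoted in the introduction. They are attained by $K_1$, by $H_{w-1}$, and by the complement of the Clebsch graph \cite{HK}.
\end{proof}

\begin{corollary}
Let $F$ be a graph containing $P_5$. The ($F$,\,paraglider)-free graphs satisfy $\chi\le\frac32\omega+O(1)$ if and only if $F$ is $P_5$ or $P_6$.
\end{corollary}
\begin{proof}
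Sufficiency is Theorem~\ref{thm:main}. If $F$ has a cycle, then graphs of large girth and large chromatic number violate the bound. Let $F$ be a forest other than $P_5$ and $P_6$. Then either $\alpha(F)\ge4$, or $F$ is the tree $T$ obtained by attaching a leaf to the middle vertex of $P_5$.

Let $\Gamma_k$ consist of a clique $\{s_1,\dots,s_k\}$ and the cells of a $3\times k$ array. Two cells are adjacent if they share a row or a column, and $s_i$ is adjacent to the cells outside column $i$. Any two non-adjacent vertices, together with their common neighbors, lie in a copy of $G_k$ formed by the $s_i$ and two rows. So $\Gamma_k$ is paraglider-free. Also $\omega(\Gamma_k)=k+2$.

A stable set consists of at most three cells, or of one $s_i$ and at most one cell. So $\alpha(\Gamma_k)\le3$. Giving weight $\frac23$ to each $s_i$ and $\frac13$ to each cell shows that $\chi(\Gamma_k)\ge\frac53k$. Finally, the non-neighbors of $s_i$ form a clique, which is true of no vertex of $T$, and the cells induce a $K_{1,3}$-free graph. So $\Gamma_k$ is $T$-free, and hence $F$-free.
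\end{proof}

\end{document}
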